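# RUIN OF A TWO-DIMENSIONAL RISK PROCESS IN THE QUADRANT: A SHORT PROOF OF THE SHARP ASYMPTOTICS

Claude

*Autonomous unpublished manuscript*

Avram, Palmowski and Pistorius (2008) determined the light-tailed asymptotics of the joint ruin probabilities of two insurers who share every claim. We give a short proof of their asymptotic theorems, constants included, that uses no sharp finite-time ruin asymptotics. The path is read backward and forward from the time at which the two reserves coincide. One exponential tilt and one use of the classical local limit theorem then give the regime of order $K^{-1/2}e^{-\gamma(a)K}$ for both ruin problems at once. The theorem for general bivariate Lévy processes is reduced to a Lundberg inequality. We also show that for arithmetic claims the constant in front of $K^{-1/2}$ must be replaced by a periodic function, which we compute.

## 1. Introduction

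*Model and problem.* After scaling, the reserves of two companies that share a claim process $S$ in fixed proportions are

$$X_i(t)=x_i+Z_i(t),\qquad Z_i(t)=p_it-S(t),\qquad p_1>p_2>0. \tag{1}$$

Let $\tau_i=\inf\{t\ge0:X_i(t)<0\}$ and $\psi_i(x_i)=P(\tau_i<\infty)$, so that $\psi_i(y)=1$ for $y<0$. The probabilities of interest are

$$\psi_{\rm or}=P(\tau_1\wedge\tau_2<\infty),\qquad \psi_{\rm and}=P(\tau_1\vee\tau_2<\infty),\qquad \psi_{\rm sim}=P\Big(\inf_{t\ge0}X_1(t)\vee X_2(t)<0\Big).$$

They satisfy

$$\psi_{\rm sim}\le\psi_{\rm and}=\psi_1(x_1)+\psi_2(x_2)-\psi_{\rm or}. \tag{2}$$

Avram, Palmowski and Pistorius (2008), cited below as APP, study them along rays $(x_1,x_2)=(aK,K)$ as $K\to\infty$. Their sharpest results, Theorems 5 and 6, give the asymptotics of $\psi_{\rm sim}$ and $\psi_{\rm and}$ in three cones when $S$ is compound Poisson. Their Theorems 3 and 4 give the asymptotics of $\psi_{\rm or}$ for general bivariate Lévy processes and for renewal claims. We prove all four.

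*Geometrical considerations.* Put $\Delta=p_1-p_2$ and, for $x_1<x_2$, $T=(x_2-x_1)/\Delta$. Then

$$X_2(t)-X_1(t)=\Delta(T-t), \tag{3}$$

so the reserves take a common value $Y$ at time $T$. Each ruin event can be written as $\{Y<W\}$, where $W$ depends only on the increments of the path seen from time $T$. In the middle cone we tilt the measure so that $Y$ is centered. Up to a negligible event, $W$ then ignores the increments before time $T-\sqrt T$. Those increments spread $Y$ out to an almost flat distribution, and the answer is an exponential moment of $W$.

*Earlier work.* APP start from the finite-time ruin asymptotics of Arfwedson (1955) and Höglund (1990), which rest on saddle-point analysis and on two-dimensional renewal theory. From these they derive conditional limit laws, then two-term expansions, and finally compare the terms. Pan and Borovkov (2019) extend the middle regime of $\psi_{\rm sim}$ to multivariate random walks, using the large deviation theory of Borovkov and Mogulskii (2001) and a Laplace summation over hitting times. Borovkov and Palmowski (2018) transfer that result to nondegenerate Lévy processes. None of these results is used here.

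The splitting at $T$, the cones and the Poisson embedding in Corollary 1 come from APP. So do the strict convexity used in Theorem 1 and the change of measure in the last case of Section 5.4. The treatment of the other outer cones is close to Remark 3 of Palmowski and Pistorius (2009). Tilting followed by a local estimate goes back at least to Bahadur and Ranga Rao (1960). Reading a tilted path backward, and separating a short window from the rest of the path, are familiar in sequential analysis; see Siegmund (1982), Woodroofe (1982) and Siegmund and Yakir (2000). The contribution here is to put the problem in a form where these devices suffice.

*Contents.* Section 2 lists the textbook facts that we use. Section 3 gives an exact representation of $\psi_{\rm sim}$ and $\psi_{\rm and}$. Section 4 proves APP's Theorems 3 and 4. Section 5 proves their Theorems 5 and 6, with two necessary amendments explained in Remark 1. Section 6 contains two examples.

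## 2. Preliminaries: One-dimensional theory

2.1. *Exponential martingales.* Let $Z$ be a Lévy process with $\kappa(z)=\log Ee^{zZ(1)}$. If $\kappa(z)<\infty$, the martingale $e^{zZ(t)-\kappa(z)t}$ defines a measure $P^{(z)}$ under which $Z$ is a Lévy process with exponent $\kappa(z+\cdot)-\kappa(z)$. For a stopping time $\tau$ and an $\mathcal F_\tau$-measurable $\xi\ge0$,

$$E[\xi;\tau<\infty]=E^{(z)}\big[\xi e^{-zZ(\tau)+\kappa(z)\tau};\tau<\infty\big]. \tag{4}$$

Write $\psi(y)=P(y+\inf_t Z(t)<0)$. If $\kappa(-\gamma)=0$ with $\gamma>0$, then (4) gives Lundberg's inequality $\psi(y)\le e^{-\gamma y}$. If moreover $\kappa$ is finite near $-\gamma$ and $Z$ is not confined to a lattice, Cramér's estimate holds [Bertoin and Doney (1994)]:

$$e^{\gamma y}\psi(y)\to C\in(0,\infty),\qquad y\to\infty. \tag{5}$$

2.2. *The classical risk process.* Let $Z(t)=pt-S(t)$, where $S$ is compound Poisson with positive jumps, $\kappa'(0)>0$ and $\kappa(-\gamma)=0$. The following facts are in Asmussen (2000), Chapter III. When $\kappa$ is finite near $-\gamma$, (5) holds for every claim law, with $C=-\kappa'(0)/\kappa'(-\gamma)$. The function $\psi$ is continuous on $[0,\infty)$, and the Pollaczek–Khinchine formula reads

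$$\int_0^\infty e^{-zy}\psi(y)\,dy=\frac1z-\frac{\kappa'(0)}{\kappa(z)}. \tag{6}$$

By Lundberg's inequality and analytic continuation, (6) is valid for all $z\ne0$ with $\operatorname{Re}z>-\gamma$.

2.3. *The local limit theorem.* Let $\Sigma_n$ be a random walk with centered steps of variance $\omega^2\in(0,\infty)$. If the steps are nonlattice, let $\mu_n$ be Lebesgue measure. If they are lattice with maximal span $h$, let $\mu_n$ put mass $h$ on each point of the coset of $h\mathbb Z$ that carries $\Sigma_n$. Then for every $\ell>0$,

$$\sup_{u\in\mathbb R}\Big|\sqrt{2\pi\omega^2n}\,P(u-\ell\le\Sigma_n<u)-\mu_n[u-\ell,u)\,e^{-u^2/(2\omega^2n)}\Big|\to0. \tag{7}$$

This is due to Stone (1965, 1967) in the first case and to Gnedenko in the second; see Borovkov (2013), Section 8.7. Covering by unit intervals shows that, for some constant $c$,

$$\sqrt n\,P(u-\ell\le\Sigma_n<u)\le c(1+\ell)\qquad\text{for all }n,u,\ell. \tag{8}$$

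## 3. An exact representation for the degenerate process

In this section and in Section 5, $S$ in (1) is compound Poisson with positive jumps and $0<x_1<x_2$. We write $\kappa_i$ for the exponent of $Z_i$ and assume $m_i:=\kappa_i'(0)>0$. Since $\kappa_1(z)=\kappa_2(z)+\Delta z$, the two coordinates define the same measure $P^{(z)}$. Put

$$Y=X_1(T)=X_2(T),\qquad \Lambda(z)=Ee^{zY}=e^{zx_i+T\kappa_i(z)}\quad(i=1,2).$$

In this notation (4) becomes

$$E[\xi;\tau_i<\infty]=\Lambda(z)\,E^{(z)}\big[\xi e^{-zX_i(\tau_i)+\kappa_i(z)(\tau_i-T)};\tau_i<\infty\big]. \tag{9}$$

As $X_i(\tau_i)<0$, we obtain for $z<0$ the usual time-dependent Lundberg bounds

$$P(\tau_i\le T)\le\Lambda(z)\ \text{ if }\kappa_i(z)\ge0,\qquad P(T<\tau_i<\infty)\le\Lambda(z)\ \text{ if }\kappa_i(z)\le0. \tag{10}$$

Fix $\theta$ with $\kappa_2(\theta)<\infty$. On an auxiliary space with probability $Q$, take two independent objects:

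- a process $(R_1,R_2)$ distributed as $(Z_1,Z_2)$ under $P^{(\theta)}$;
- a pair $(B_1,B_2)$ distributed as $(-\inf_t Z_1(t),-\inf_t Z_2(t))$ under $P$.

For $0\le t\le\infty$ let $A_i(t)=\sup_{u\le t}R_i(u)$, and define

$$W_{\rm sim}(t)=A_2(t)\vee B_1,\qquad W_{\rm and}(t)=\big(A_1(t)\vee B_1\big)\wedge\big(A_2(t)\vee B_2\big).$$

Both are nonnegative and nondecreasing in $t$. Note also that $R_2\le R_1$ and $B_1\le B_2$. Below, $\bullet$ stands for either "sim" or "and".

**Proposition 1.** *With $\hat Y=x_2+R_2(T)$,*

$$\psi_\bullet(x_1,x_2)=\Lambda(\theta)\,E_Q\big[e^{-\theta\hat Y};\hat Y<W_\bullet(T)\big].$$

*Proof.* The process $X_i$ is negative somewhere in $[0,T]$ exactly when $Y<A_i'$, and somewhere in $[T,\infty)$ exactly when $Y<B_i'$, where

$$A_i'=\sup_{0\le t\le T}\big(X_i(T)-X_i(T-t)\big),\qquad B_i'=\sup_{t\ge0}\big(X_i(T)-X_i(T+t)\big).$$

Hence both companies are ruined exactly when $Y<(A_1'\vee B_1')\wedge(A_2'\vee B_2')$. By (3), the larger reserve is $X_2$ before $T$ and $X_1$ after $T$, so simultaneous ruin is the event $Y<A_2'\vee B_1'$.

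Now change the measure by the density $e^{\theta Y}/\Lambda(\theta)$. The increments before $T$ acquire their $P^{(\theta)}$-law. Those after $T$ keep their $P$-law and remain independent of the earlier ones. Reversing the order of the increments on $[0,T]$ preserves their law. Thus $(Y,A_1',A_2',B_1',B_2')$ is now distributed as $(\hat Y,A_1(T),A_2(T),B_1,B_2)$. □

## 4. General two-dimensional Cramér asymptotics

In this section $X_i=x_i+Z_i$, where $(Z_1,Z_2)$ is any bivariate Lévy process, with joint exponent $\kappa(z_1,z_2)=\log Ee^{z_1Z_1(1)+z_2Z_2(1)}$.

**Theorem 1** (APP, Theorem 3). *Let $\gamma_1,\gamma_2>0$. Suppose that $\kappa$ vanishes at $(-\gamma_1,0)$ and $(0,-\gamma_2)$, that it is finite near both points, and that $\gamma_1Z_1$ and $\gamma_2Z_2$ are not the same process. Then there is a $\beta>1/2$ such that*

$$\psi_{\rm and}(x_1,x_2)\le2e^{-\beta(\gamma_1x_1+\gamma_2x_2)},\qquad x_1,x_2\ge0. \tag{11}$$

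*Consequently, if $C_1,C_2$ are the constants of (5) for the two coordinates, then for every $a>0$, as $K\to\infty$,*

$$\psi_{\rm and}(aK,K)=o\big(C_1e^{-\gamma_1aK}+C_2e^{-\gamma_2K}\big),\qquad \psi_{\rm or}(aK,K)\sim C_1e^{-\gamma_1aK}+C_2e^{-\gamma_2K}. \tag{12}$$

The last hypothesis follows from APP's assumption that $Z_1/Z_2$ is not constant. As in APP, (12) presupposes (5); the bound (11) does not.

*Proof.* The variables $M_i=e^{-\gamma_iZ_i(1)}$ have mean one and are not a.s. equal. So $E\sqrt{M_1M_2}<E(M_1+M_2)/2=1$, that is, $\kappa(-\gamma_1/2,-\gamma_2/2)<0$. This midpoint is interior to the convex domain of $\kappa$. By continuity, $\kappa(-\beta\gamma_1,-\beta\gamma_2)\le0$ for some $\beta\in(1/2,1]$. Then

$$N(t)=e^{-\beta\gamma_1X_1(t)-\beta\gamma_2X_2(t)}$$

is a supermartingale. For all real $y$ we have $\psi_2(y)\le1\wedge e^{-\gamma_2y}\le e^{-\beta\gamma_2y}$. Since $X_1(\tau_1)\le0$, the strong Markov property gives

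$$P(\tau_1\le\tau_2<\infty)\le E[\psi_2(X_2(\tau_1));\tau_1<\infty]\le E[N(\tau_1);\tau_1<\infty]\le N(0).$$

Adding the symmetric bound proves (11). The exponent in (11) is at least $2\beta\min(\gamma_1x_1,\gamma_2x_2)$ in absolute value, and $2\beta>1$. So (12) follows from (2) and (5). □

**Corollary 1** (APP, Theorem 4). *Let $S$ in (1) be a compound renewal process with generic claim $\sigma$ independent of the generic interarrival time $\zeta>0$, and let $p_2E\zeta>E\sigma$. Suppose that $Ee^{\gamma_i(\sigma-p_i\zeta)}=1$ and $Ee^{(\gamma_i+\varepsilon)\sigma}<\infty$ for some $\gamma_1,\gamma_2,\varepsilon>0$. Then the conclusions of Theorem 1 hold.*

*Proof.* Ruin can occur only at claim instants. We may therefore replace $(Z_1,Z_2)$ by a compound Poisson process with jumps $(p_1\zeta-\sigma,p_2\zeta-\sigma)$, whose exponent satisfies the first two hypotheses of Theorem 1.

Suppose that $\gamma_1(p_1\zeta-\sigma)=\gamma_2(p_2\zeta-\sigma)$ a.s. Then $\gamma_1\ne\gamma_2$, and $\sigma$ is a constant multiple of $\zeta$. So $p_1\zeta-\sigma$ has constant sign, which is positive because its mean is. This contradicts $Ee^{\gamma_1(\sigma-p_1\zeta)}=1$. □

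## 5. Sharp asymptotics for the degenerate process

We return to the setting of Section 3 and assume that $\kappa_1(-\gamma_1)=0$ for some $\gamma_1>0$. Since $\kappa_2(-\gamma_1)=\Delta\gamma_1>0$, there is a $\gamma_2\in(0,\gamma_1)$ with $\kappa_2(-\gamma_2)=0$. Let $\gamma_3$ be the largest solution of

$$\kappa_1(-\gamma_3)=\kappa_1(-\gamma_2)=-\Delta\gamma_2.$$

By convexity, $\gamma_2\le\gamma_3<\gamma_1$.

5.1. *The asymptotic cones.* Let $\underline\theta=\inf\{z:\kappa_2(z)<\infty\}$. On the interval where $\kappa_2'<0$, the function

$$\varrho=\kappa_1'/\kappa_2'=1+\Delta/\kappa_2'$$

is strictly decreasing. Put $\bar a=\varrho(\underline\theta+)$ and

$$s_1=\varrho(-\gamma_1),\qquad s_2=\varrho(-\gamma_2)_+,\qquad s_3=\varrho(-\gamma_3),$$

with $s_1=\bar a$ if $\underline\theta=-\gamma_1$.

Fix $0<a<\bar a$, and let $(x_1,x_2)=(aK,K)$ and $v=\Delta/(1-a)$. Then $T=K/v$, and there is a unique $\theta\in(\underline\theta,0)$ with $\kappa_2'(\theta)=-v$. It satisfies $\kappa_1'(\theta)=-av$ and $\varrho(\theta)=a$. By the monotonicity of $\varrho$, APP's cones are determined by the position of $\theta$:

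| Cone | Slope | Tilt |
|---|---|---|
| $\mathcal D_1$ | $a>s_1$ | $\theta<-\gamma_1$ |
| $\mathcal D_0$ | $s_2<a<s_1$ | $-\gamma_1<\theta<-\gamma_2$ |
| $\mathcal D_2$ | $a<s_2$ | $\theta>-\gamma_2$ |
| $\widehat{\mathcal D}_0$ | $s_3<a<s_1$ | $-\gamma_1<\theta<-\gamma_3$ |
| $\widehat{\mathcal D}_2$ | $a<s_3$ | $\theta>-\gamma_3$ |

All the exponential rates are values of $\Lambda(z)=\exp\{K(z+\kappa_2(z)/v)\}$:

$$\Lambda(-\gamma_1)=e^{-\gamma_1aK},\quad \Lambda(-\gamma_2)=e^{-\gamma_2K},\quad \Lambda(-\gamma_3)=e^{-(a\gamma_3+(1-a)\gamma_2)K},\quad \Lambda(\theta)=e^{-\gamma(a)K}.$$

Here $\gamma(a)=-\theta-\kappa_2(\theta)/v=v^{-1}\sup_z\{-vz-\kappa_2(z)\}$. Since $\theta$ is the unique minimizer of $z+\kappa_2(z)/v$,

$$\Lambda(\theta)=o(\Lambda(z))\qquad\text{for every fixed }z\ne\theta. \tag{13}$$

5.2. *Asymptotics.* Let $\theta_i>\theta$ be the other solution of $\kappa_i(z)=\kappa_i(\theta)$, and let $\omega^2=\kappa_2''(\theta)$. Set

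$$C_i=-\frac{m_i}{\kappa_i'(-\gamma_i)},\qquad \widehat C_2=C_2\left|\frac{\kappa_1'(-\gamma_2)}{\kappa_1'(-\gamma_3)}\right|,$$

$$D_{\rm sim}=\Big[\frac{m_1}{\kappa_1(\theta_2)}-\frac{m_1}{\kappa_1(\theta)}\Big]\sqrt{\frac v{2\pi\omega^2}},\qquad D_{\rm and}=\Big[\frac{m_2}{\kappa_2(\theta)}-\frac{m_2}{\kappa_2(\theta_1)}\Big]\sqrt{\frac v{2\pi\omega^2}}. \tag{14}$$

The claims are called *arithmetic with span $h$* if they take values in $h\mathbb Z$, with $h>0$ maximal.

**Theorem 2** (APP, Theorems 5 and 6). *Let $0<a<\bar a$ and $K\to\infty$. Then*

$$\psi_{\rm sim}(aK,K)\sim\begin{cases}C_1e^{-\gamma_1aK}&\text{in }\mathcal D_1,\\ D_{\rm sim}K^{-1/2}e^{-\gamma(a)K}&\text{in }\mathcal D_0,\\ C_2e^{-\gamma_2K}&\text{in }\mathcal D_2,\end{cases}$$

$$\psi_{\rm and}(aK,K)\sim\begin{cases}C_1e^{-\gamma_1aK}&\text{in }\mathcal D_1,\\ D_{\rm and}K^{-1/2}e^{-\gamma(a)K}&\text{in }\widehat{\mathcal D}_0,\\ \widehat C_2e^{-(a\gamma_3+(1-a)\gamma_2)K}&\text{in }\widehat{\mathcal D}_2.\end{cases}$$

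*The two middle lines are asserted for nonarithmetic claims.*

**Theorem 3.** *Suppose that the claims are arithmetic with span $h$. Let $r_K\in[0,h)$ be the residue of $(1+p_2/v)K$ modulo $h$, and put*

$$J_i(q,r)=\frac h{p_i}\,\frac{e^{-qr/p_i}}{1-e^{-qh/p_i}}.$$

*Then the middle lines of Theorem 2 hold once each $1/\kappa_i(\cdot)$ in (14) is replaced by $J_i(\kappa_i(\cdot),r_K)$. The resulting factors are positive, continuous, periodic and nonconstant functions of $K$.*

**Remark 1.** The constants (14) equal APP's $D_2'+D_2^{\#}$ and $D_1'-D_1^{\#}$. Indeed, Lemma 1 below shows that $\theta<0<\theta_2$ in $\mathcal D_0$ and $\theta<\theta_1<0$ in $\widehat{\mathcal D}_0$, so the terms $1/\theta$ and $1/\theta_i$ in their formulas (51) and (52) cancel.

Our statement differs from the printed one in two respects. APP write $\widehat C_2=-C_2\kappa_1'(-\gamma_2)/\kappa_1'(-\gamma_3)$, which agrees with ours if $\gamma_3>\gamma_2$ but is negative if $\gamma_3=\gamma_2$. They also do not exclude arithmetic claims. Theorem 3 shows that the middle lines fail for such claims and gives the correct replacement.

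5.3. *The middle cones.* Apply Proposition 1 with the tilt $\theta$ of Section 5.1. Write $\alpha=-\theta>0$, $W(t)=W_\bullet(t)$ and $W=W(\infty)$. The law of $W$ does not depend on $K$.

**Proposition 2.** *If the claims are nonarithmetic and $E_Qe^{p\alpha W}<\infty$ for some $p>1$, then*

$$\psi_\bullet(aK,K)\sim\frac{\Lambda(\theta)}{\sqrt{2\pi\omega^2T}}\int_{\mathbb R}e^{\alpha y}Q(W>y)\,dy.$$

*Proof.* Let $n=\lfloor T-\sqrt T\rfloor$ and $L=T-n$, so that $n\sim T$ and $L\sim\sqrt n$.

*Step 1: replacing $W(T)$ by $W(L)$.* If $W(L)<W$, then $R_1$ or $R_2$ exceeds its earlier supremum after time $L$. In either case $R_1(t)>0$ for some $t>L$. As $\kappa_1'(\theta)<0$, we can choose $\varepsilon>0$ with $\delta=\kappa_1(\theta)-\kappa_1(\theta+\varepsilon)>0$. Then $e^{\varepsilon R_1(t)}$ is a supermartingale with mean $e^{-\delta t}$, and the maximal inequality gives $Q(W(L)<W)\le e^{-\delta L}$. By Hölder's inequality,

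$$E_Q\big[e^{\alpha\hat Y};W(L)\le\hat Y<W(T)\big]\le E_Q\big[e^{\alpha W};W(L)<W\big]=O\big(e^{-(1-1/p)\delta L}\big)=o(T^{-1/2}). \tag{15}$$

*Step 2: the local limit theorem.* Let $\mathcal G$ be generated by $B_1,B_2$ and the path of $(R_1,R_2)$ on $[0,L]$. Since $x_2=vT$,

$$\hat Y=\eta+\Sigma_n,\qquad \eta=R_2(L)+vL,\qquad \Sigma_n=R_2(T)-R_2(L)+vn.$$

The variables $\eta$ and $W(L)$ are $\mathcal G$-measurable. The variable $\Sigma_n$ is independent of $\mathcal G$ and is a sum of $n$ i.i.d. centered steps of variance $\omega^2$. These steps are nonlattice, because a compound Poisson variable has an atom at zero and the claims are nonarithmetic.

By the strong law, $\eta=o(L)=o(\sqrt n)$ a.s. Also $W(L)\to W<\infty$ a.s. So (7), taken at $u=W(L)-\eta$, gives for each $\ell>0$

$$\pi_K(\ell):=\sqrt{2\pi\omega^2n}\;Q\big(W(L)-\ell\le\hat Y<W(L)\mid\mathcal G\big)\to\ell\quad\text{a.s.} \tag{16}$$

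By (8), $\pi_K(\ell)$ is at most a constant multiple of $1+\ell$. We now use the identity

$$e^{\alpha y}\mathbf 1_{\{y<w\}}=e^{\alpha w}\int_0^\infty\alpha e^{-\alpha\ell}\mathbf 1_{\{w-\ell\le y<w\}}\,d\ell.$$

Together with dominated convergence, it yields

$$\sqrt{2\pi\omega^2n}\,E_Q\big[e^{\alpha\hat Y};\hat Y<W(L)\big]=E_Q\Big[e^{\alpha W(L)}\int_0^\infty\alpha e^{-\alpha\ell}\pi_K(\ell)\,d\ell\Big]\to\frac{E_Qe^{\alpha W}}\alpha. \tag{17}$$

The limit equals $\int_{\mathbb R}e^{\alpha y}Q(W>y)\,dy$. Proposition 1 and (15) complete the proof. □

**Lemma 1.** *The moment condition of Proposition 2 holds for $W_{\rm sim}$ in $\mathcal D_0$ and for $W_{\rm and}$ in $\widehat{\mathcal D}_0$. In each case the integral in Proposition 2 equals the corresponding bracket in (14).*

*Proof.* The process $R_i$ has no upward jumps and drifts to $-\infty$, and $e^{(\theta_i-\theta)R_i}$ is a martingale. Optional stopping gives, for $y\ge0$,

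$$q_i(y):=Q(A_i(\infty)>y)=e^{-(\theta_i-\theta)y}.$$

Also $Q(B_i>y)=\psi_i(y)$. By independence,

$$Q(W_{\rm sim}>y)=q_2+(1-q_2)\psi_1,\qquad Q(W_{\rm and}>y)=q_2+(q_1-q_2)\psi_2+(1-q_1)\psi_1.$$

The three terms in the second formula correspond to the cases $y<A_2(\infty)$, $A_2(\infty)\le y<A_1(\infty)$ and $A_1(\infty)\le y$; the last uses $B_1\le B_2$. Thus $g_\bullet(y):=e^{\alpha y}Q(W_\bullet>y)$ equals $e^{-\theta y}$ for $y<0$, while for $y\ge0$

$$\begin{aligned}g_{\rm sim}(y)&=e^{-\theta y}\psi_1(y)+e^{-\theta_2y}(1-\psi_1(y)),\\ g_{\rm and}(y)&=e^{-\theta y}\psi_1(y)+e^{-\theta_2y}(1-\psi_2(y))+e^{-\theta_1y}(\psi_2(y)-\psi_1(y)).\end{aligned} \tag{18}$$

In both cones $-\gamma_1<\theta<-\gamma_2$. Hence $\kappa_2(\theta)>0$ and $\theta_2>0$. In $\widehat{\mathcal D}_0$ we also have $\kappa_1(-\gamma_2)=\kappa_1(-\gamma_3)<\kappa_1(\theta)<0$, whence $-\gamma_2<\theta_1<0$. By Lundberg's inequality every term of (18) decays exponentially, which proves the moment condition.

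The negative half-line contributes $-1/\theta$ to the integral. Applying (6) to (18) therefore gives

$$\begin{aligned}\int g_{\rm sim}&=-\frac{m_1}{\kappa_1(\theta)}+\frac{m_1}{\kappa_1(\theta_2)},\\ \int g_{\rm and}&=-\frac{m_1}{\kappa_1(\theta)}+\frac{m_2}{\kappa_2(\theta_2)}+\frac{m_1}{\kappa_1(\theta_1)}-\frac{m_2}{\kappa_2(\theta_1)}.\end{aligned} \tag{19}$$

It remains to use $\kappa_i(\theta_i)=\kappa_i(\theta)$. □

5.4. *Proofs of Theorems 2 and 3.*

*Proof of Theorem 2.* The two middle lines follow from Proposition 2, Lemma 1 and $T=K/v$. We turn to the outer cones.

*The cone $\mathcal D_1$.* By (3),

$$P(T<\tau_1<\infty)\le\psi_{\rm sim}\le\psi_{\rm and}\le\psi_1(x_1).$$

Here $\kappa_1(\theta)>0$. By (10) and (13), the outer terms differ by $P(\tau_1\le T)\le\Lambda(\theta)=o(e^{-\gamma_1x_1})$. Now apply (5).

*The cone $\mathcal D_2$.* By (3),

$$P(\tau_2\le T)\le\psi_{\rm sim}\le\psi_2(x_2).$$

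Here $\kappa_2(\theta)<0$, so the outer terms differ by $P(T<\tau_2<\infty)\le\Lambda(\theta)=o(e^{-\gamma_2x_2})$. Again apply (5).

*The cone $\widehat{\mathcal D}_2$.* By (3) and the strong Markov property,

$$\psi_{\rm and}=P(T<\tau_1<\infty)+E[\psi_2(X_2(\tau_1));\tau_1\le T].$$

As $\kappa_1(\theta)<0$, the first term is at most $\Lambda(\theta)=o(\Lambda(-\gamma_3))$. Put $\tilde\gamma=\gamma_3-\gamma_2$ and $H(y)=e^{\gamma_2y}\psi_2(y)$, so that $0\le H\le1$ and $H(\infty)=C_2$. By (9), (3) and $\kappa_1(-\gamma_3)=-\Delta\gamma_2$, the second term equals

$$\Lambda(-\gamma_3)\,E^{(-\gamma_3)}\big[e^{\tilde\gamma X_1(\tau_1)}H(X_2(\tau_1));\tau_1\le T\big]. \tag{20}$$

Under $P^{(-\gamma_3)}$ the drift of $Z_1$ is $\kappa_1'(-\gamma_3)<\kappa_1'(\theta)=-x_1/T$. The strong law and $Z_1(\tau_1)\le-x_1\le Z_1(\tau_1-)$ give, almost surely,

$$\frac{\tau_1}T\to\frac{\kappa_1'(\theta)}{\kappa_1'(-\gamma_3)}<1,\qquad X_1(\tau_1)=o(T).$$

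Hence $\tau_1\le T$ eventually, and $X_2(\tau_1)\to\infty$ by (3). By bounded convergence, the expectation in (20) is

$$C_2\,E^{(-\gamma_3)}e^{\tilde\gamma X_1(\tau_1)}+o(1).$$

If $\tilde\gamma=0$, this tends to $C_2=\widehat C_2$. If $\tilde\gamma>0$, then under $P^{(-\gamma_2)}$ the process $Z_1$ is a classical risk process with positive drift $\kappa_1'(-\gamma_2)$ and adjustment coefficient $\tilde\gamma$. So (4) and (5) give

$$E^{(-\gamma_3)}e^{\tilde\gamma X_1(\tau_1)}=e^{\tilde\gamma x_1}P^{(-\gamma_2)}(\tau_1<\infty)\to-\frac{\kappa_1'(-\gamma_2)}{\kappa_1'(-\gamma_3)},$$

and the limit is again $\widehat C_2$. □

*Proof of Theorem 3.* Now $\hat Y$ takes values in $r_K+h\mathbb Z$. Let $\nu_K$ put mass $h$ on each of these points. In the proof of Proposition 2, the lattice case of (7) replaces (16) by

$$\pi_K(\ell)-\nu_K[W(L)-\ell,W(L))\to0\quad\text{a.s.}$$

The same domination applies, so the left side of (17) equals

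$$E_Q\int\mathbf 1_{\{y<W(L)\}}e^{\alpha y}\,\nu_K(dy)+o(1).$$

The integral of $e^{\alpha y}$ over $(-\infty,w)$ against $\nu_K$ is $O(e^{\alpha w})$ uniformly in $K$. So (15) allows us to replace $W(L)$ by $W$. Thus $\int g_\bullet$ is replaced by $G(r_K)$, where

$$G(r)=h\sum_{k\in\mathbb Z}g_\bullet(r+kh).$$

By (18), $g_\bullet$ is continuous, positive and exponentially decaying. So $G$ is continuous, positive and $h$-periodic.

The Fourier coefficient of $G$ at $\xi\in(2\pi/h)\mathbb Z$ is $\int g_\bullet(y)e^{-\mathrm i\xi y}dy$. By (6), it is given by (19) with $\mathrm i\xi$ added to the argument of each $\kappa_j$. For these $\xi$ we have $\kappa_j(z+\mathrm i\xi)=\kappa_j(z)+\mathrm ip_j\xi$. The coefficients for "sim" and "and" are therefore, respectively,

$$\frac{m_1}{\kappa_1(\theta_2)+\mathrm ip_1\xi}-\frac{m_1}{\kappa_1(\theta)+\mathrm ip_1\xi},\qquad \frac{m_2}{\kappa_2(\theta)+\mathrm ip_2\xi}-\frac{m_2}{\kappa_2(\theta_1)+\mathrm ip_2\xi}.$$

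In each expression the real parts of the two denominators have opposite signs. So no coefficient vanishes, and $G$ is not constant. Finally,

$$\frac1h\int_0^hJ_j(q,r)e^{-\mathrm i\xi r}\,dr=\frac1{q+\mathrm ip_j\xi},$$

and uniqueness of Fourier coefficients identifies $G$ on $[0,h)$. □

## 6. Examples

6.1. *Exponential claims.* Let claims arrive at rate $\lambda$ and have mean $1/\mu$, so that $\kappa_i(z)=p_iz-\lambda z/(\mu+z)$. With $w=\sqrt{\lambda\mu/(p_2+v)}$, the quantities in (14) are

$$\theta=w-\mu,\qquad \theta_i=\frac{\lambda\mu}{p_iw}-\mu,\qquad \omega^2=\frac{2\lambda\mu}{w^3}.$$

In the outer cones $\gamma_i=\mu-\lambda/p_i$ and $C_i=\lambda/(\mu p_i)$ for $i=1,2$, and

$$\gamma_3=\mu-\min\Big\{\frac\lambda{p_2},\frac{\mu p_2}{p_1}\Big\},\qquad \widehat C_2=\min\Big\{\frac\lambda{\mu p_2},\frac{p_2}{p_1}\Big\}.$$

6.2. *A Brownian check.* Substituting $\kappa_i(z)=p_iz+z^2/2$ in (14) gives $\theta=-v-p_2$, $\theta_2=v-p_2$ and

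$$D_{\rm sim}=\Big[\frac{2v}{v^2-p_2^2}+\frac{2v}{(2p_1-p_2)^2-v^2}\Big]\sqrt{\frac v{2\pi}}.$$

This agrees with the constant that APP compute from the exact Gaussian formula in their Section 6.2.
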